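\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{Question}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\fq{{\mathbb F}}
\def\Qb{{\overline{\Q}}}
\def\X{{\mathcal X}}
\def\O{{\mathcal O}}
\def\Gm{{\mathbb G}_m}
\def\Gal{{\rm Gal}}
\def\rg{{\rm rk}}
\def\nr{{\rm nr}}

\title{Kummer Towers and the Pseudo-nullity of Iwasawa Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hachimori and Sharifi found $p$-adic Lie extensions of number fields, of dimension at least two and containing the cyclotomic $\Z_p$-extension, whose unramified Iwasawa module is not pseudo-null. They asked whether pseudo-nullity holds when the extension comes from the \'etale cohomology of an algebraic variety. We show that the answer is no, for every prime $p$ and over every number field. For instance, the complement of a conic in a smooth affine quadric surface gives a counterexample. Our towers are built from CM fields, which were not expected to arise in this way.
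\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Fix a prime $p$ and a number field $F$. Following Hachimori and Sharifi \cite{HS}, call a Galois extension $L/F$ \emph{admissible} if it is unramified outside a finite set of places, if it contains the cyclotomic $\Z_p$-extension $K$ of $F$, and if $G:=\Gal(L/F)$ is a $p$-adic Lie group of dimension at least $2$. Call it \emph{strongly admissible} if, in addition, $G$ is a torsion-free pro-$p$ group.

\medskip

Denote by $\X(L)$ the Galois group of the maximal unramified abelian pro-$p$ extension of $L$, and by $\X'(L)$ its largest quotient in which the primes above $p$ split completely. Both are finitely generated modules over $\Lambda(G):=\Z_p[[G]]$. Greenberg \cite{Greenberg} conjectured that $\X(L)$ is pseudo-null, that is, of codimension at least two, when $L$ is the compositum of the $\Z_p$-extensions of $F$. Coates and Sujatha \cite{CS} made a parallel conjecture for fine Selmer groups of elliptic curves over non-commutative towers; the link with $\X'(L)$ is studied in \cite{CS} and \cite{Lim}.

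One might hope that $\X(L)$ is pseudo-null for every admissible extension. Hachimori and Sharifi showed that this is too optimistic. They computed the size of the minus part of $\X(L)$ when $L$ is a CM field, and found that it need not be pseudo-null. They then proposed a refinement. Say that $L/F$ \emph{comes from algebraic geometry} if $L$ lies in the field cut out by the action of $\Gal(\Qb/F)$ on an \'etale cohomology group $H^i(Z_\Qb,\Q_p(r))$, where $Z$ is an algebraic variety over $F$.

\begin{Question}[Hachimori--Sharifi, {\cite[Question 1.3]{HS}}]\label{question}
Is $\X(L)$ pseudo-null over $\Lambda(G)$ for every admissible extension $L/F$ which comes from algebraic geometry?
\end{Question}

The representation need not be semisimple here. Indeed, the question is discussed in \cite{HS} for Kummer extensions of $\Q(\mu_{p^\infty})$ by sequences of cyclotomic $p$-units; for such towers see also Sharifi \cite{Sharifi}. As for CM fields, Hachimori and Sharifi report a general expectation that admissible CM extensions never come from algebraic geometry. Our main result answers Question \ref{question} in the negative and shows that this expectation is false.

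\begin{theo}\label{main}
Let $Z$ be the smooth affine surface over $\Q$ defined by
$$xy=z^2+1,\qquad z\neq 8.$$
Let $p$ be any prime, let $F$ be any number field, and let $L$ be the field cut out over $F$ by $H^2(Z_\Qb,\Q_p(1))$. Then $L/F$ is admissible of dimension $2$, and neither $\X(L)$ nor $\X'(L)$ is pseudo-null over $\Lambda(\Gal(L/F))$. When $F=\Q$, the field $L$ is CM.
\end{theo}

We deduce this from a statement about Kummer towers whose radicals lie on the unit circle. Below, a minus sign refers to the action of complex conjugation (see section \ref{sectionCM}).

\begin{theo}\label{kummerCM}
Let $F$ be a CM number field containing $\mu_{2p}$, and suppose that the $\mu$-invariant of $K=F(\mu_{p^\infty})$ vanishes. Let $b_1,\dots,b_d\in F^\times$, with $d\geq 1$, be multiplicatively independent and satisfy $b_j\overline{b_j}=1$. Put
$$L=K\big(b_1^{1/p^\infty},\dots,b_d^{1/p^\infty}\big),\qquad H=\Gal(L/K),$$
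and let $2t$ be the number of primes of $K$, not above $p$, at which some $b_j$ is not a unit. Then:
\begin{enumerate}
\item[$(i)$] $L$ is a CM field, and $L/F$ is strongly admissible of dimension $d+1$;
\item[$(ii)$] $L$ is the field cut out by $H^2(Z_\Qb,\Q_p(1))$ for a smooth affine surface $Z$ over $F$;
\item[$(iii)$] $\X(L)$ is finitely generated over $\Lambda(H)$, and
$$\rg_{\Lambda(H)}\X(L)^-=\rg_{\Lambda(H)}\X'(L)^-=\lambda^-(K)+t-1;$$
\item[$(iv)$] if $\lambda^-(K)+t\geq 2$, neither $\X(L)$ nor $\X'(L)$ is pseudo-null.
\end{enumerate}
\end{theo}

By the theorem of Ferrero and Washington \cite{FW}, the hypothesis on $\mu$ holds whenever $F$ is abelian over $\Q$. One finds in this way that forbidding ramification away from $p$ does not help.

\begin{coro}\label{outsidep}
For every prime $p$ and all integers $d,r\geq 1$, there is a strongly admissible extension $L/F$ of dimension $d+1$ which is unramified outside $p$, comes from a smooth affine surface, and for which $\X'(L)$ is finitely generated of rank at least $r$ over $\Lambda(\Gal(L/K))$.
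\end{coro}

The proofs are short, and most of their ingredients are known. For odd $p$, once $(i)$ is established, the formula for $\X(L)^-$ in $(iii)$ is a case of \cite[Theorem 1.2]{HS}, which generalizes Kida's formula \cite{Kida}. We give an argument that also covers $p=2$, starting from Iwasawa's Riemann--Hurwitz formula \cite{Iwasawa}. The fact that the roots of a number such as $(2+i)/(2-i)$ generate CM fields was used by Amoroso, David and Zannier \cite{ADZ} to produce points of small height. The motivic nature of Kummer extensions is explained by Deligne \cite{Deligne}, and similar extension classes occur as periods of open rational surfaces in the work of Looijenga \cite{Looijenga}. Our contribution is to bring these facts together in a single tower.

\medskip

In the last section we show that the smooth affine surface can be replaced by a singular curve or by a singular projective surface. We also show that \emph{every} admissible extension of dimension $2$ with an infinite inertia group away from $p$ comes from algebraic geometry. On the other hand, our representations are never semisimple, and we have nothing to say about the following special case of Question \ref{question}, which includes the division fields of abelian varieties.

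\begin{Question}
Is $\X(L)$ pseudo-null when the admissible extension $L/F$ comes from a variety that is both smooth and projective?
\end{Question}

\section*{Notations}

All algebraic extensions of $\Q$ are taken inside $\Qb$. For such a field $M$, let $M^\nr$ be its maximal abelian pro-$p$ extension unramified at all places, so that $\X(M)=\Gal(M^\nr/M)$. We write $U(M)$ for the unit group of $M$, and $M(b^{1/p^\infty})$ for the field obtained by adjoining all the $p$-power roots of $b$. The $p$-adic cyclotomic character is denoted by $\chi$. The field \emph{cut out} by a Galois representation is the fixed field of its kernel.

\medskip

A \emph{$\Z_p$-field} is the cyclotomic $\Z_p$-extension of a number field. A finite extension of a $\Z_p$-field is a $\Z_p$-field. A $\Z_p$-field $K$ has only finitely many primes above each rational prime. The residue field at a prime not above $p$ has no extension of degree $p$, so in a cyclic extension of $K$ of degree $p$ such a prime either ramifies or splits completely. The condition $\mu(K)=0$ means that $\X(K)$ is finitely generated over $\Z_p$, and $\lambda(K)$ is then its $\Z_p$-rank.

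\medskip

If $H\simeq\Z_p^d$, we put $H_n=H^{p^n}$, and we write $N_{H_n}$ for the coinvariants of a $\Lambda(H)$-module $N$.

\section{Arithmetic background}

\subsection{Ranks and pseudo-nullity}

\subsubsection{Algebraic tools}

\begin{defi}
Let $G$ be a compact $p$-adic Lie group. A $\Lambda(G)$-module $N$ is \emph{pseudo-null} if it is finitely generated and ${\rm Ext}^i_{\Lambda(G)}(N,\Lambda(G))=0$ for $i=0,1$.
\end{defi}

We use three standard properties of this notion. The first follows from Jannsen \cite[Lemma 2.3]{Jannsen}. The other two are due to Venjakob, in \cite{Venjakob1} and \cite{Venjakob2} respectively; see also \cite{HS}.

\begin{theo}\label{pseudonull}
Let $G$ be a compact $p$-adic Lie group and let $N$ be a finitely generated $\Lambda(G)$-module.
\begin{enumerate}
\item[$(i)$] If $G_1$ is open in $G$, then $N$ is pseudo-null over $\Lambda(G)$ if and only if it is pseudo-null over $\Lambda(G_1)$.
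\item[$(ii)$] If $G$ is a torsion-free pro-$p$ group and $N$ is pseudo-null, then every quotient of $N$ is pseudo-null.
\item[$(iii)$] Suppose that $G$ is a torsion-free pro-$p$ group, that $H$ is a closed normal subgroup with $G/H\simeq\Z_p$, and that $N$ is finitely generated over $\Lambda(H)$. Then $N$ is pseudo-null over $\Lambda(G)$ if and only if it is a torsion $\Lambda(H)$-module.
\end{enumerate}
\end{theo}

In our applications $H$ is commutative, and ranks over $\Lambda(H)$ can be read off from coinvariants. This is the easy case of a theorem of Harris \cite{Harris}.

\begin{lemm}\label{coinvariants}
Let $H\simeq\Z_p^d$ with $d\geq1$, and let $N$ be a finitely generated $\Lambda(H)$-module of rank $\rho$. Then
$$\rg_{\Z_p}N_{H_n}=\rho\, p^{dn}+O(p^{(d-1)n}).$$
\end{lemm}

\begin{proof}
Write $\Lambda=\Lambda(H)=\Z_p[[T_1,\dots,T_d]]$, and choose $f\in\Lambda\setminus p\Lambda$ such that $N[1/pf]$ is free over $\Lambda[1/pf]$. One has
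$$\rg_{\Z_p}N_{H_n}=\sum_\psi\dim\big(N\otimes_{\Lambda,\psi}\Qb_p\big),$$
where $\psi$ runs through the $p^{dn}$ characters of $H/H_n$. A term of this sum equals $\rho$ if $\psi(f)\neq0$, and it never exceeds the number of generators of $N$. The number of $\psi$ with $\psi(f)=0$ is the $\Z_p$-rank of $(\Lambda/f)_{H_n}$, which is at most
$$\dim_{\fq_p}\fq_p[[T_1,\dots,T_d]]/(f,T_1^{p^n},\dots,T_d^{p^n}).$$
The ideal here contains the $dp^n$-th power of the maximal ideal, and $\fq_p[[T_1,\dots,T_d]]/(f)$ has Krull dimension at most $d-1$. The Hilbert--Samuel polynomial therefore gives the bound $O(p^{(d-1)n})$.
\end{proof}

\subsubsection{Descent}

\begin{prop}\label{descent}
Let $K$ be a $\Z_p$-field with $\mu(K)=0$. Let $L/K$ be a Galois extension with group $H\simeq\Z_p^d$, $d\geq 1$, ramified at finitely many primes, and put $K_n=L^{H_n}$. Then $\X(L)$ is finitely generated over $\Lambda(H)$, one has $\mu(K_n)=0$ for all $n$, and the kernel and cokernel of the restriction map
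$$\X(L)_{H_n}\longrightarrow\X(K_n)$$
have $\Z_p$-rank $O(p^{(d-1)n})$.
\end{prop}

\begin{proof}
The group $\mathcal G_n=\Gal(L^\nr/K_n)$ is an extension of $H_n$ by $\X(L)$. This gives an exact sequence
$$H_2(H_n,\Z_p)\longrightarrow\X(L)_{H_n}\longrightarrow\mathcal G_n^{\rm ab}\longrightarrow H_n\longrightarrow0,$$
whose first term is free of rank $d(d-1)/2$ over $\Z_p$. Since $K_n^\nr\subset L^\nr$, we also have $\X(K_n)=\mathcal G_n^{\rm ab}/I_n$, where $I_n$ is generated by the inertia groups.

As $L^\nr/L$ is unramified, each inertia group in $\mathcal G_n$ injects into $H_n$, and so it is generated by at most $d$ elements. A prime of $K$ which ramifies in $L$ has a non-trivial, hence infinite, decomposition group in $H$. It therefore lies below $O(p^{(d-1)n})$ primes of $K_n$. Thus $I_n$ is generated over $\Z_p$ by $O(p^{(d-1)n})$ elements, and the same follows for the kernel and cokernel of the restriction map.

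For $n=0$ we find that $\X(L)_H$ is finitely generated over $\Z_p$. By Nakayama's lemma, the compact module $\X(L)$ is finitely generated over $\Lambda(H)$. Hence every $\X(L)_{H_n}$, and then every $\X(K_n)$, is finitely generated over $\Z_p$.
\end{proof}

\begin{lemm}\label{split}
In the situation of Proposition \ref{descent}, suppose that no prime above $p$ splits completely in $L/K$. Then the kernel of $\X(L)\to\X'(L)$ is a torsion $\Lambda(H)$-module.
\end{lemm}

\begin{proof}
Let $v$ be a prime of $K$ above $p$. Let $D$ and $I$ be the decomposition and inertia groups in $\Gal(L^\nr/K)$ of a prime above $v$, and let $H_v$ be the image of $D$ in $H$. The normal subgroup $D\cap\X(L)$ of $D$ meets $I$ trivially, and $D/I$ is procyclic. So $D\cap\X(L)$ is procyclic and central in $D$. The $\Lambda(H)$-module that it generates is therefore a quotient of $\Z_p[[H/H_v]]$, which is torsion because $H_v\neq1$. The kernel in question is the sum of these modules over the finitely many primes $v$.
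\end{proof}

\subsection{On CM fields}\label{sectionCM}

\begin{defi}
An algebraic extension $M$ of $\Q$ is a \emph{CM field} if it has an automorphism $c\neq1$ such that $\iota(cx)=\overline{\iota(x)}$ for every $x\in M$ and every embedding $\iota:M\to\C$. The fixed field of $c$ is denoted by $M^+$.
\end{defi}

Applying the definition to $\iota$ and to $\iota\sigma$, one sees that $c$ commutes with every automorphism $\sigma$ of $M$. In particular $c$ preserves the fixed field of any group of automorphisms of $M$. It also acts on $\X(M)$ and $\X'(M)$ by conjugation. For a module $N$ with such an action, we put $N^-=(1-c)N$. After inverting $p$, this is the $(-1)$-eigenspace of $c$, and it is a direct summand, even for $p=2$.

Let $K$ be a CM $\Z_p$-field with $\mu(K)=0$, and put $\lambda^-(K)=\rg_{\Z_p}\X(K)^-$. The norm maps on class groups give a $c$-invariant surjection $\X(K)\to\X(K^+)$ whose kernel is killed by $1+c$. Hence
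\begin{equation}\label{plusminus}
\mu(K^+)=0\qquad\text{and}\qquad\lambda^-(K)=\lambda(K)-\lambda(K^+).
\end{equation}

The following elementary fact is the source of all our examples.

\begin{lemm}\label{circle}
Let $F$ be a CM field and let $B$ be a set of elements $b\in F$ with $b\overline b=1$. Let $L$ be generated over $F$ by roots of unity and by roots, of any orders, of elements of $B$. Then $L$ is a CM field.
\end{lemm}

\begin{proof}
Let $\iota:L\to\C$ be an embedding. For $b\in B$ one has $|\iota(b)|^2=\iota(b\overline b)=1$. So each of the adjoined elements $\beta$ satisfies $|\iota(\beta)|=1$, that is, $\overline{\iota(\beta)}=\iota(\beta^{-1})$. Thus $\iota(L)$ is stable under complex conjugation. The resulting automorphism of $L$ acts as $c$ on $F$ and inverts every $\beta$, so it does not depend on $\iota$.
\end{proof}

We also need a classical lower bound for $\lambda^-$.

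\begin{lemm}\label{quadratic}
Let $K$ be an imaginary $\Z_p$-field which is abelian over $\Q$. If $K$ contains $g$ distinct imaginary quadratic fields in which $p$ splits, then $\lambda^-(K)\geq g$.
\end{lemm}

\begin{proof}
By \cite{FW} we have $\mu(K)=0$. Let $k$ be one of the quadratic fields, $\varepsilon_k$ its character, $k_\infty$ its cyclotomic $\Z_p$-extension and $\widetilde k$ its $\Z_p^2$-extension. Since $p$ splits, class field theory shows that each inertia group above $p$ in $\Gal(\widetilde k/k)$ is a torsion-free quotient of $\Z_p^\times$. Its image in $\Gal(k_\infty/k)$ is infinite, so it meets $\Gal(\widetilde k/k_\infty)$ trivially. Hence $\widetilde kK/K$ is an unramified $\Z_p$-extension, and $\Gal(K/\Q)$ acts on its Galois group through $\varepsilon_k$. Thus $g$ distinct odd characters occur in $\X(K)\otimes\Q_p$.
\end{proof}

\subsection{The Riemann--Hurwitz formula}

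Let $\Delta$ be a cyclic group of order $p$. For a $\Delta$-module $N$ such that $H^1(\Delta,N)$ and $H^2(\Delta,N)$ are finite, define $q(N)$ by
$$p^{q(N)}=|H^2(\Delta,N)|/|H^1(\Delta,N)|.$$
The function $q$ is additive in short exact sequences and vanishes on finite modules.

\begin{theo}[Iwasawa, {\cite[Theorem 6]{Iwasawa}}]\label{RH}
Let $p$ be any prime and let $K$ be a $\Z_p$-field with $\mu(K)=0$. Let $K'/K$ be a cyclic extension of degree $p$, unramified at the infinite places, and let $s$ be the number of primes not above $p$ that ramify in it. Then $\mu(K')=0$, the number $q(U(K'))$ is defined, and
$$\lambda(K')=p\,\lambda(K)+(p-1)\big(s+q(U(K'))\big).$$
\end{theo}

Kida's formula (\cite{Kida}, and \cite{Kida2} for $p=2$) follows from this, as Iwasawa observed for odd $p$. We include the deduction in the form that we need, which is the same for all $p$.

\begin{coro}\label{kida}
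Let $K'/K$ be a cyclic extension of degree $p$ of CM $\Z_p$-fields, with $\mu_{p^\infty}\subset K$ and $\mu(K)=0$. Let $R$ be a finite set of primes of $K$ not above $p$, which $c$ permutes without fixed points, and suppose that $K'/K$ is unramified outside $R$ and $p$. Let $R'$ be the set of primes of $K'$ above $R$. Then
$$\lambda^-(K')-1+\tfrac12|R'|=p\Big(\lambda^-(K)-1+\tfrac12|R|\Big).$$
\end{coro}

\begin{proof}
Put $\Delta=\Gal(K'/K)$. As $c$ commutes with $\Delta$ and is non-trivial on $K$, the extension $K'^+/K^+$ is cyclic with group $\Delta$. Both fields are totally real, so no infinite place ramifies in it.

Let $s$ be the number of primes of $R$ that ramify in $K'$. We have $K=K^+(\mu_{2p})$ and $K'=K'^+(\mu_{2p})$, so no finite prime away from $p$ ramifies in $K/K^+$ or in $K'/K'^+$. Since $c$ has no fixed point on $R$, exactly $s/2$ primes not above $p$ ramify in $K'^+/K^+$.

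Let $W$ be the group of roots of unity of $K'$. The product map $W\times U(K'^+)\to U(K')$ has a kernel of order $2$. Its cokernel embeds in the finite group $W/W^2$, through $u\mapsto u/\overline u$. Hence $q(U(K'))=q(U(K'^+))+q(W)$. The prime-to-$p$ part of $W$ is cohomologically trivial, and $\Delta$ acts trivially on $\mu_{p^\infty}\simeq\Q_p/\Z_p$. So $q(W)=-1$.

Now apply Theorem \ref{RH} to $K'/K$ and to $K'^+/K^+$, and subtract. By \eqref{plusminus},
$$\lambda^-(K')=p\,\lambda^-(K)+(p-1)\Big(\frac s2-1\Big).$$
The unramified primes of $R$ split completely in $K'$, so $|R'|=p|R|-(p-1)s$. The two equalities give the result.
\end{proof}

\section{Background on Kummer towers}

\subsection{Galois groups}

\begin{prop}\label{tower}
Let $F$ be a number field containing $\mu_{2p}$, and let $b_1,\dots,b_d\in F^\times$ be multiplicatively independent, with $d\geq1$. Put $K=F(\mu_{p^\infty})$ and $L=K(b_1^{1/p^\infty},\dots,b_d^{1/p^\infty})$. Then:
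\begin{enumerate}
\item[$(i)$] $L/F$ is strongly admissible and $\Gal(L/K)\simeq\Z_p^d$;
\item[$(ii)$] a prime $v\nmid p$ of $K$ ramifies in $L$ if and only if some $b_j$ is not a unit at $v$;
\item[$(iii)$] no prime of $K$ above $p$ splits completely in $L$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v\nmid p$. If all the $b_j$ are units at $v$, then $v$ is unramified in $L$. If $b_j$ is not a unit, then $v$ ramifies in $K(b_j^{1/p^n})$ for large $n$, because $K/F$ is unramified at $v$ and so the valuation $v$ is discrete. This proves $(ii)$.

Let $E$ be $F$ or one of its completions above $p$. The kernel of
$$E^\times/E^{\times p^n}\longrightarrow E(\mu_{p^\infty})^\times/E(\mu_{p^\infty})^{\times p^n}$$
is $H^1(\Gal(E(\mu_{p^\infty})/E),\mu_{p^n})$. The Galois group here is abelian and infinite, and each of its elements $\gamma$ acts trivially on cohomology. So the kernel is killed by $\chi(\gamma)-1$. In particular, it is killed by a power $w$ of $p$ which does not depend on $n$.

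Suppose that a prime above $p$ splits completely in $L/K$, and let $E$ be the corresponding completion of $F$. Then $b_1^w$ is a $p^n$-th power in $E$ for every $n$. This forces $b_1$ to be a root of unity, a contradiction. This proves $(iii)$.

Since $\mu_{2p}\subset F$, the field $K$ is the cyclotomic $\Z_p$-extension of $F$. The Kummer cocycles $\kappa_1,\dots,\kappa_d$ of the $b_j$, together with $\chi$, embed $\Gal(L/F)$ in the torsion-free pro-$p$ group $\Z_p(1)^d\rtimes(1+2p\Z_p)$. To finish the proof of $(i)$, we check that $\Gal(L/K)$ is open in $\Z_p(1)^d$. If it is not, then $\sum_j x_j\kappa_j$ vanishes on it for some non-zero $(x_j)\in\Z_p^d$. Taking $E=F$ above, we find that $\prod_jb_j^{wx_j}$ is trivial in $F^\times/F^{\times p^n}$ for all $n$. But the quotient $A$ of $F^\times$ by its torsion is a free abelian group, so this product is trivial in $A\otimes\Z_p$. This contradicts the independence of the $b_j$.
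\end{proof}

\subsection{Kummer towers in the cohomology of surfaces}\label{sectionsurface}

Let $F$ be a number field and let $P\in F[z]$ be a separable polynomial of degree $m\geq2$ with $P(0)\neq0$. Denote its roots by $a_1,\dots,a_m$, and consider the affine surface
$$Z_P:\qquad xy=P(z),\qquad z\neq0.$$
It is smooth, since at a singular point one would have $x=y=0$ and $P(z)=P'(z)=0$.

\begin{prop}\label{surface}
The field cut out over $F$ by $H^2(Z_{P,\Qb},\Q_p(1))$ is
$$F\Big(a_1,\dots,a_m,\ \mu_{p^\infty},\ (a_2/a_1)^{1/p^\infty},\dots,(a_m/a_1)^{1/p^\infty}\Big).$$
\end{prop}

In the rest of this subsection all varieties are taken over $\Qb$, and we write $Z$ for $Z_P$. Let $T=\Gm$, with coordinate $z$. Let $Y=\{a_1,\dots,a_m\}\subset T$, and let $j:T\setminus Y\to T$ be the inclusion. Put $A=\Z/p^n\Z$. We first reduce to the curve $T$.

\begin{lemm}\label{leray}
There are Galois-equivariant isomorphisms $H^2(Z,A(1))\simeq H^1(T,j_!A)$, compatible with change of $n$.
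\end{lemm}

\begin{proof}
Let $f:Z\to T$ be the map given by $z$. The equation $x=0$ defines a smooth divisor $N\simeq Y\times\mathbb A^1$ of $Z$, and $(z,x)$ identifies its complement $V$ with $T\times\Gm$. Let $i:N\to Z$ and $u:V\to Z$ be the inclusions. By purity \cite[VI, \S\S5--6]{Milne} there is a distinguished triangle
$$i_*A[-2]\longrightarrow A(1)\longrightarrow Ru_*A(1)\longrightarrow i_*A[-1],$$
to which we apply $Rf_*$.

Since $\mathbb A^1$ is acyclic, $R(fi)_*A$ is the skyscraper sheaf $A_Y$ in degree $0$. By the K\"unneth formula, $R^k(fu)_*A(1)$ equals $A(1)$ for $k=0$, equals $A$ for $k=1$, and vanishes for $k\geq2$. For $k=1$ it is generated by the Kummer class of $x$. It follows that $f_*A(1)=A(1)$, that $R^kf_*A(1)=0$ for $k\geq3$, and that there is an exact sequence of sheaves on $T$
$$0\longrightarrow R^1f_*A(1)\longrightarrow A\stackrel{\partial}{\longrightarrow}A_Y\longrightarrow R^2f_*A(1)\longrightarrow0.$$
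Up to sign, $\partial$ sends the Kummer class of $x$ to the orders of vanishing of $x$ along the components of $N$. These are all equal to $1$. So $\pm\partial$ is the restriction map, whence $R^1f_*A(1)=j_!A$ and $R^2f_*A(1)=0$.

As $T$ is an affine curve, $H^k(T,A(1))=0$ for $k\geq2$. The Leray spectral sequence of $f$ now gives the isomorphism. Every map used is defined over $F$ and is compatible with change of $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{surface}]
The sequence $0\to j_!A\to A\to A_Y\to0$ gives
\begin{equation}\label{relative}
0\longrightarrow A^Y/A\longrightarrow H^1(T,j_!A)\longrightarrow H^1(T,A)=A(-1)\longrightarrow0,
\end{equation}
where $A$ is embedded diagonally in $A^Y$. By Lemma \ref{leray}, the module $H^2(Z,\Z_p(1))$ is thus free over $\Z_p$, and its reduction modulo $p^n$ is $H^1(T,j_!A)$. So we must find the elements $\sigma\in\Gal(\Qb/F)$ that act trivially on $H^1(T,j_!A)$ for every $n$.

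Such an element acts trivially on $\Z_p^Y/\Z_p$ and on $\Z_p(-1)$. It therefore fixes every $a_k$, and it fixes $\mu_{p^\infty}$. Assume from now on that $\sigma$ has these two properties. We may then replace $A$ by $\mu_{p^n}$ in \eqref{relative}.

The group $H^1(T,j_!\mu_{p^n})$ classifies the $\mu_{p^n}$-torsors on $T$ equipped with a trivialization over $Y$, and its subgroup $\mu_{p^n}^Y/\mu_{p^n}$ acts by changing the trivialization. Choose a $p^n$-th root $s_k$ of each $a_k$. Let $e$ be the class of the torsor $s^{p^n}=z$, trivialized over $Y$ by the points $s_k$. Its image generates $H^1(T,\mu_{p^n})$, so $\sigma$ acts trivially on $H^1(T,j_!\mu_{p^n})$ if and only if it fixes $e$.

Now $\sigma e$ is the same torsor, trivialized by the points $\sigma(s_k)$. Hence $\sigma e=e$ if and only if the family $(\sigma(s_k)/s_k)_k$ is diagonal, that is, if and only if $\sigma$ fixes all the ratios $s_k/s_1$. These are $p^n$-th roots of the $a_k/a_1$, and the proposition follows.
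\end{proof}

\section{Proof of the main result}

\subsection{The principle}

Complex conjugation acts by $-1$ on $\Z_p(1)$. If it also acts by $-1$ on the radicals, the two signs cancel in the Galois group of the Kummer tower. The tower is then the compositum of $K$ with a totally real tower, and Kida's formula applies at each layer. Every pair of conjugate primes occurring in the radicals contributes to $\lambda^-$ a term proportional to the degree, and the roots of unity offset only one such pair.

\begin{proof}[Proof of Theorem \ref{kummerCM}]
Part $(i)$ follows from Lemma \ref{circle} and Proposition \ref{tower}. Part $(ii)$ is Proposition \ref{surface} for $P=(z-1)(z-b_1)\cdots(z-b_d)$.

Let $R$ be the set of primes $v\nmid p$ of $K$ at which some $b_j$ is not a unit. By Proposition \ref{tower}, these are exactly the primes not above $p$ that ramify in $L$. Since $\overline{b_j}=b_j^{-1}$, the valuations of $b_j$ at $v$ and at $cv$ have opposite signs. So $c$ permutes $R$ without fixed points, and $t=|R|/2$ is an integer.

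Put $K_n=L^{H_n}$, and let $R_n$ be the set of primes of $K_n$ above $R$. Every field between $K$ and $L$ is CM, and $K_n/K$ is a succession of $dn$ cyclic extensions of degree $p$. Corollary \ref{kida} applies at each step, and gives
\begin{equation}\label{layers}
\lambda^-(K_n)=\big(\lambda^-(K)+t-1\big)p^{dn}+1-\tfrac12|R_n|.
\end{equation}
The primes of $R$ have infinite decomposition groups in $H$, so $|R_n|=O(p^{(d-1)n})$.

By Proposition \ref{descent}, the module $\X(L)$ is finitely generated over $\Lambda(H)$. The actions of $c$ and $H$ on it commute, and the map $\X(L)_{H_n}\to\X(K_n)$ is $c$-equivariant. Inverting $p$ and taking $(-1)$-eigenspaces, we obtain
$$\rg_{\Z_p}\big(\X(L)^-\big)_{H_n}=\lambda^-(K_n)+O(p^{(d-1)n}).$$
Together with \eqref{layers} and Lemma \ref{coinvariants}, this shows that $\X(L)^-$ has rank $\lambda^-(K)+t-1$ over $\Lambda(H)$. By Proposition \ref{tower}$(iii)$ and Lemma \ref{split}, the surjection $\X(L)^-\to\X'(L)^-$ has a torsion kernel. This proves $(iii)$.

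If $\lambda^-(K)+t\geq2$, then neither $\X(L)$ nor $\X'(L)$ is torsion over $\Lambda(H)$, and $(iv)$ follows from Theorem \ref{pseudonull}$(iii)$.
\end{proof}

\subsection{The case $F=\Q$}\label{sectionQ}

We turn to Theorem \ref{main}. After the substitution $z\mapsto z+8$, the surface $Z$ becomes $Z_P$ with $P=(z+8)^2+1$. The roots of $P$ are $-8\pm i$. By Proposition \ref{surface}, the field cut out over $\Q$ is
$$L_0=\Q\big(i,\mu_{p^\infty},b^{1/p^\infty}\big),\qquad\text{where}\qquad b=\frac{8+i}{8-i}=\frac{(2-i)(3+2i)}{(2+i)(3-2i)}.$$
Put $F_0=\Q(i,\mu_{2p})$ and $K=F_0(\mu_{p^\infty})$. The field $F_0$ is abelian over $\Q$, so $\mu(K)=0$. The number $b$ has infinite order and satisfies $b\overline b=1$. Thus Theorem \ref{kummerCM} applies to $L_0/F_0$, with $d=1$. In particular $L_0$ is CM, and $L_0/\Q$ is admissible of dimension $2$.

The primes of $K$ at which $b$ is not a unit are those above $5$ and $13$. There is at least one pair of them above $5$, and at least one pair above $13$. If $p\neq5,13$, then $t\geq2$. If $p$ is $5$ or $13$, then $t\geq1$, and $\lambda^-(K)\geq1$ by Lemma \ref{quadratic}, because $p$ splits in $\Q(i)$. So for every $p$, with $H=\Gal(L_0/K)$,
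\begin{equation}\label{positive}
\rg_{\Lambda(H)}\X'(L_0)\geq\lambda^-(K)+t-1\geq1.
\end{equation}
Theorem \ref{kummerCM}$(iv)$ and Theorem \ref{pseudonull}$(i)$ now give Theorem \ref{main} for $F=\Q$.

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be any number field, and keep the notation of section \ref{sectionQ}. The field cut out over $F$ is $L=FL_0$, and $L/F$ is admissible of dimension $2$ because $L_0/\Q$ is.

The group $G'=\Gal(L/FF_0)$ is open in $\Gal(L/F)$. Restriction identifies it with an open subgroup of $\Gal(L_0/F_0)$, so it is a torsion-free pro-$p$ group. The subgroup $H'=G'\cap H$ is open in $H$, and $G'/H'\simeq\Z_p$.

The restriction map $\X'(L)\to\X'(L_0)$ is $G'$-equivariant, and its image $N$ has index at most $[L:L_0]$. Hence $N$ is finitely generated over $\Lambda(H')$, and it is not torsion, by \eqref{positive}. By Theorem \ref{pseudonull}$(iii)$, the module $N$ is not pseudo-null over $\Lambda(G')$. It is a quotient of both $\X(L)$ and $\X'(L)$. By Theorem \ref{pseudonull}$(ii)$ and $(i)$, neither of these is pseudo-null over $\Lambda(\Gal(L/F))$.
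\end{proof}

\begin{rema}
No hypothesis on the $\mu$-invariant of $F$ is needed in this proof. The vanishing of $\mu$ is used only for the abelian field $F_0$ and its $p$-extensions.
\end{rema}

\section{Complements}

\subsection{Some examples}

\begin{exem}
Take $p=2$ in section \ref{sectionQ}. Then $K=\Q(\mu_{2^\infty})$ and $\lambda(K)=0$. There are two primes of $K$ above $5$ and two above $13$, so $t=2$. The number $b$ has valuation $\pm1$ at these four primes, so they are totally ramified in $L_0$. Formula \eqref{layers} reads
$$\lambda^-\Big(\Q\big(\mu_{2^\infty},b^{1/2^n}\big)\Big)=2^n-1.$$
For $n=1$ the field is $K(\sqrt{65})$, and this agrees with the value $\lambda=1$ given by Ferrero's formula \cite{Ferrero} for $\Q(\sqrt{-65})$.
\end{exem}

\begin{exem}
Let $p$ be $2$ or an odd regular prime, and let $F=\Q(\mu_{2p})$, so that $\X(K)=0$. Given $r\geq0$, choose $r+1$ distinct prime numbers congruent to $1+2p$ modulo $2p^2$. They split completely in $F$, and the primes of $F$ above them are inert in $K$. Pick one prime of $F$ above each, let $\pi$ generate a positive power of their product, and put $b=\pi/\overline\pi$. Then $t=r+1$. For $L=\Q(\mu_{p^\infty},b^{1/p^\infty})$, the module $\X(L)^-$ therefore has rank exactly $r$ over $\Lambda(H)$. So every rank occurs in a tower of dimension $2$ coming from algebraic geometry.
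\end{exem}

\subsection{Towers unramified outside $p$}

When the radicals are $p$-units one has $t=0$, and the rank must come from $\lambda^-(K)$. Imaginary quadratic fields in which $p$ splits supply both the radicals and a large value of $\lambda^-(K)$.

\begin{proof}[Proof of Corollary \ref{outsidep}]
Put $g=\max(d,r+1)$. Choose distinct imaginary quadratic fields $k_1,\dots,k_g$ in which $p$ splits, and let $F=\Q(\mu_{2p})k_1\cdots k_g$. This is an abelian CM field. For $j\leq d$, let $\pi_j\in k_j$ generate a positive power of one of the two primes above $p$, and put $b_j=\pi_j/\overline{\pi_j}$.

The $b_j$ have infinite order. In $F^\times\otimes\Q$ they are eigenvectors for distinct characters of $\Gal(F/\Q)$, so they are multiplicatively independent. They are units away from $p$, so the extension $L/F$ of Theorem \ref{kummerCM} is unramified outside $p$, and $t=0$. By Lemma \ref{quadratic}, the rank of $\X'(L)^-$ is $\lambda^-(K)-1\geq g-1\geq r$.
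\end{proof}

\subsection{Curves and projective surfaces}

Theorem \ref{main} shows that requiring the variety to be smooth does not rescue Question \ref{question}. Requiring it to be a curve, or to be projective, does not rescue it either.

\begin{prop}
Let $F$ and $P$ be as in section \ref{sectionsurface}, and let $L$ be the field of Proposition \ref{surface}.
\begin{enumerate}
\item[$(i)$] There is an integral affine curve $C$ over $F$ such that $H^1(C_\Qb,\Q_p)$ cuts out $L$.
\item[$(ii)$] There is a reduced projective surface $W$ over $F$, with two irreducible components, such that $L$ lies in the field cut out by $H^2(W_\Qb,\Q_p(1))$.
\end{enumerate}
\end{prop}

\begin{proof}
$(i)$ Let $C$ be the spectrum of the ring $F+P\cdot F[z,z^{-1}]$. The finite morphism $\nu:T\to C$ sends $Y$ to one rational point $o$, and is an isomorphism elsewhere. So $\nu_*j_!A$ is the kernel of $A\to A_o$. Taking cohomology over $\Qb$ gives $H^1(C,A)\simeq H^1(T,j_!A)$, and we conclude with Lemma \ref{leray}.

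$(ii)$ Embed $Z_P$ as a closed subvariety of $\mathbb A^4$. Let $S$ be its closure in $\mathbb P^4$, where $x_0=0$ is the hyperplane at infinity. In $\mathbb P^5$, let $W_0$ and $W_1$ be the copies of $S$ that lie in the hyperplanes $x_5=0$ and $x_5=x_0$, and put $W=W_0\cup W_1$. Then $W\setminus W_0\simeq Z_P$, and setting $x_5=0$ retracts $W$ onto $W_0$. Hence $H^2_c(Z_{P,\Qb},\Q_p(1))$ is a direct summand of $H^2(W_\Qb,\Q_p(1))$. By Poincar\'e duality this summand is dual to $H^2(Z_{P,\Qb},\Q_p(1))$, so it cuts out $L$.
\end{proof}

\subsection{Tame ramification and geometric origin}

In dimension $2$, as soon as there is infinite ramification away from $p$, the hypothesis of geometric origin in Question \ref{question} is no restriction at all.

\begin{prop}
Let $L/F$ be an admissible extension of dimension $2$ in which some prime not above $p$ has an infinite inertia group. Then $L$ lies in the field cut out by $H^2(Z_{P,\Qb},\Q_p(1))$ for some $P\in F[z]$ as in section \ref{sectionsurface}.
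\end{prop}

\begin{proof}
A $p$-adic Lie group of dimension $1$ has an open subgroup isomorphic to $\Z_p$. So we can choose a finite extension $F'$ of $F(\mu_{2p})$ such that, with $L'=LF'$ and $K'=F'(\mu_{p^\infty})$, the group $H'=\Gal(L'/K')$ is isomorphic to $\Z_p$.

Let $I\subset D$ be the inertia and decomposition groups in $\Gal(L'/F')$ of a prime above the given one. The group $I$ is infinite and lies in $H'$, so it is open in $H'$. It is a tame inertia group, so $D$ acts on it through $\chi$. Hence $D$ acts on all of $H'$ through $\chi$. The image of $D$ in $\Gamma=\Gal(K'/F')$ is open. After enlarging $F'$ inside $K'$, we may therefore assume that $H'\simeq\Z_p(1)$ as a $\Gamma$-module.

Since $\Gamma\simeq\Z_p$, we have $\Gal(L'/F')\simeq\Z_p(1)\rtimes\Gamma$. The first projection is a continuous cocycle $\kappa$ which is injective on $H'$. Let $S$ be a finite set of places of $F'$ containing the infinite places, the places above $p$ and those ramified in $L'$. Let $G_S$ be the Galois group of the maximal extension of $F'$ unramified outside $S$. By Kummer theory and the finiteness of the class group,
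$$H^1(G_S,\Z_p(1))\simeq\O_{F',S}^\times\otimes\Z_p.$$
On $\Gal(\Qb/K')$, the cocycle $\kappa$ is thus a $\Z_p$-linear combination of the Kummer characters of generators $u_1,\dots,u_s$ of $\O_{F',S}^\times$. It follows that $L'\subset K'(u_1^{1/p^\infty},\dots,u_s^{1/p^\infty})$.

Now take a separable $P\in F[z]$ of degree at least $2$, with $P(0)\neq0$, which vanishes at $1$, at the $u_k$, and at a non-zero primitive element of $F'/F$. Proposition \ref{surface} gives the result.
\end{proof}

\end{document}
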